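\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}

\begin{document}

\title[]{Invasion of a chaotic population on a habitat with large carrying capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{92D25, 60J80, 37D25}
\keywords{population dynamics, branching processes, invasion fitness, chaos, shadowing}

\begin{abstract}
A single individual enters a habitat with large carrying capacity, occupied by a resident population with chaotic dynamics. According to a basic principle of theoretical ecology, it can invade exactly when its logarithmic growth rate, averaged over the resident's attractor, is positive. We prove this principle in an individual based model with a non-uniformly hyperbolic resident, which includes the Ricker model for almost every value of its parameter. We find the probability and the duration of the invasion, and show that its whole course is approximated by one deterministic orbit with a random initial condition.
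\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}

A mutant or an alien species seldom finds its habitat empty. It has to grow among residents which are already abundant, and whose numbers may oscillate irregularly. We describe this situation by a density dependent branching process with carrying capacity parameter $K$.

The resident consists of $d$ species or life stages, with sizes $R_n\in\mathbb Z_+^d$ in generation $n$. The size of the invader is $Z_n\in\mathbb Z_+$, and the densities are $\overline R_n=R_n/K$ and $\overline Z_n=Z_n/K$. Given the past, with $(\overline R_n,\overline Z_n)=(x,y)$, all individuals are independently replaced by their offspring. A resident of type $i$ has offspring distribution $p_i(x,y;\cdot)$ on $\mathbb Z_+^d$. An invader has offspring distribution $p(x,y;\cdot)$ on $\mathbb Z_+$, with mean $m(x,y)$ and variance $\sigma^2(x,y)$.

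Let $G(x,y)$ and $\Sigma(x,y)$ be the sums, with weights $x_i$, of the means and of the covariance matrices of the laws $p_i(x,y;\cdot)$. The densities follow the map
$$
F(x,y)=\big(G(x,y),\,y\,m(x,y)\big)
$$
up to noise of order $K^{-1/2}$. The resident on its own follows $f(x):=G(x,0)$, and a rare invader has logarithmic growth rate $\varphi(x):=\log m(x,0)$.

\subsection{Empty habitat and resident at equilibrium}

When there is no resident, a small colony grows at first as a Galton--Watson process with mean $\rho>1$ and martingale limit $W$. Let $H(y)=\lim_n F^n(y/\rho^n)$ and $n_1=[\log_\rho K]$, where $[\cdot]$ is the integer part. Bauman, Chigansky and Klebaner \cite{BCK}, sharpening \cite{ChJK}, proved under monotonicity and smoothness conditions that
\begin{equation}\label{known}
\overline Z_{n_1}-H\big(W\rho^{n_1}/K\big)=O_\P(K^{-1/2}\log K).
\end{equation}
Since $H(W\rho^{n_1}/K)$ is close to $F^{n_1}(W/K)$, the population behaves as a deterministic one founded by $W$ individuals.

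A similar picture holds when the resident sits at a stable equilibrium, see \cite{BChJK} and, in continuous time, \cite{Ch,BHKK}. Residents with cyclic dynamics were treated recently in \cite{BMST}. In these settings stability keeps the resident near a known trajectory while the invader is rare.

\subsection{Chaotic resident}

Suppose now that typical orbits of $f$ are chaotic, with statistics given by an invariant measure $\mu$. The accepted definition of the invader's fitness \cite{MNG,RWM,FG} is the \emph{invasion exponent}
$$
\lambda=\int\varphi\,d\mu .
$$
To our knowledge, it has not been proved that $\lambda$ governs invasions of a finite chaotic population.

There are three obstacles. First, an invasion takes a time of order $\log K$, during which demographic noise can separate the resident from the orbit of its initial state. Second, once $Z_n\gg\sqrt K$, the invader disturbs the resident more than the noise does, so its influence cannot be removed by a change of measure. Third, the attractor may contain periodic orbits along which the invader declines even though $\lambda>0$. Arbitrarily small disturbances can hold the resident near such an orbit, so no estimate valid for all small disturbances can work.

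\subsection{This paper's contribution}

We prove that invasion has positive probability if and only if $\lambda>0$. The invader behaves as a branching process in the environment of a typical orbit of $f$, until its density leaves the vicinity of zero. This determines the probability of invasion and its duration, which can fluctuate on the scale $\sqrt{\log K}$. We also extend \eqref{known}: the densities stay within $K^{-c}$ of a single orbit of $F$ throughout the invasion and for a further time of order $\log K$. Neither uniform hyperbolicity, nor mixing, nor monotonicity is assumed.

The main step is a shadowing lemma which keeps track of probabilities. We match typical orbits of $f$ with trajectories of the full system, and show that the matching is injective and almost preserves volume. Hence it accounts for almost all trajectories. Shadowing for hyperbolic measures goes back to Katok \cite{Ka}, and its combination with volume estimates for random perturbations of uniformly hyperbolic systems to Kifer \cite{Ki}. The comparison of Jacobians is in the spirit of the classical proofs of absolute continuity of stable foliations \cite{BP}.

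The invader has one type here, and the initial density of the resident has an absolutely continuous law. We do not treat a resident started from its quasi-stationary distribution, and the exponent $c$ is not optimized.

\section{The main result}

Our assumptions are as follows.

\begin{enumerate}
\renewcommand{\theenumi}{a\arabic{enumi}}
\item\label{a1} The offspring distributions are locally Lipschitz in $(x,y)\in\Real_+^{d+1}$ with respect to total variation and have locally bounded third moments. Their means and covariances are $C^2$, and $F$ is bounded. Moreover, $p(x,y;0)p(x,y;1)>0$ everywhere, and for each unit vector $e_k$ there is a type $i$ with $p_i(x,y;0)p_i(x,y;e_k)>0$ everywhere.

\item\label{a2} The determinant of $Df$ is nonzero Lebesgue almost everywhere. The measure $\mu$ is an ergodic $f$-invariant probability with compact support in $(0,\infty)^d$. The function $\log|\det Df|$ is $\mu$-integrable, and no Lyapunov exponent of $\mu$ is zero.

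\item\label{a3} $Z_0=1$ and $R_0$ is distributed as $[KX]$, where $X$ is a bounded random vector with a density that does not depend on $K$. There are a constant $\chi>0$ and a random vector $\widetilde X$, with law absolutely continuous with respect to $\mu$, such that
$$
|f^n(X)-f^n(\widetilde X)|=O(e^{-\chi n})\quad\text{a.s.}
$$
\end{enumerate}

\begin{remark}
Assumption \eqref{a3} places $X$ in the basin of $\mu$. If $\mu$ is absolutely continuous and $X$ has a density with respect to $\mu$, take $\widetilde X=X$. The assumption also holds for densities on the basin of a hyperbolic attracting cycle or of an Axiom A attractor \cite{Bo}. For a hyperbolic SRB measure of a $C^2$ diffeomorphism, it holds on the set of positive volume formed by stable manifolds in \cite{PS}. It cannot simply be omitted: if the resident starts at an unstable fixed point where $\varphi<0$, the invader dies out whatever the sign of $\lambda$.
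\end{remark}

Given $X$, let $Y$ be the branching process with $Y_0=1$ whose generation $n$ reproduces according to $p(f^n(X),0;\cdot)$. Its conditional mean and martingale limit are
$$
\Pi_n=\exp\sum_{j<n}\varphi(f^j(X)),\qquad W=\lim_{n\to\infty}Y_n/\Pi_n .
$$
Fix a sequence $\eps=\eps(K)\to0$ with $\log\eps=o(\log K)$, and put
$$
\tau=\inf\{n: Z_n\ge\eps K\},\qquad \nu=\inf\{n: W\Pi_n\ge\eps K\}.
$$
We write \emph{whp} for ``with probability tending to one as $K\to\infty$''.

\begin{theorem}\label{thm:1}
Under \eqref{a1}--\eqref{a3}, $\P(W>0)>0$ if and only if $\lambda>0$. For each $K$ the process $(R,Z)$ can be coupled with $(X,Y)$ so that whp $\tau=\nu$, whp $Z\equiv Y$ on $\{W=0\}$, and on $\{W>0\}$
$$
\max_{n\le\tau}\Big(\big|\overline R_n-f^n(X)\big|+\big|Z_n/Y_n-1\big|\Big)\xrightarrow[K\to\infty]{\P}0 .
$$
\end{theorem}

Since $\eps$ may decay arbitrarily slowly, a successful invader reaches a density of order one. The next theorem follows it through that stage, in which it changes the resident's dynamics.

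\begin{theorem}\label{thm:2}
Assume \eqref{a1}--\eqref{a3} and $\lambda>0$. There are a constant $c>0$ and, for each $K$, a coupling of $(R,Z)$ with $(X,W)$ such that whp either $W=0$ and the invader dies out within $c\log K$ generations, or $W>0$ and
$$
\max_{n\le(1/\lambda+c)\log K}\Big|(\overline R_n,\overline Z_n)-F^n(X,W/K)\Big|\le K^{-c}.
$$
\end{theorem}

In these couplings $R_0$ has the law of $[KX]$ but need not equal it. The small difference between them compensates for the disturbances that come later.

\begin{cor}\label{cor}
Under \eqref{a1}--\eqref{a3}, $\P(\tau<\infty)\to\P(W>0)$. If $\lambda>0$, then conditionally on $\tau<\infty$ we have $\tau/\log K\to1/\lambda$ in probability. Suppose in addition that $n^{-1/2}\sum_{j<nt}(\varphi\circ f^j-\lambda)$ converges in law under $\mu$, as a process, to a Brownian motion with variance $v^2t$. Then, conditionally on $\tau<\infty$,
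$$
\frac{\tau-\lambda^{-1}\log(\eps K)}{\sqrt{\log K}}\xrightarrow[K\to\infty]{d}N(0,v^2/\lambda^3).
$$
\end{cor}

\begin{example}[Ricker resident]
Let $d=1$ and let the offspring be Poisson, with mean $e^{r(1-x-\alpha y)}$ for residents and $e^{\varphi(x)-y}$ for invaders. Here $r,\alpha>0$, and $\varphi$ is $C^2$ and bounded above. Then \eqref{a1} holds and $f(x)=xe^{r(1-x)}$.

This analytic unimodal family has negative Schwarzian derivative, and its regular parameters are dense \cite{Ko}. By \cite[Corollary C]{AM}, for almost every $r$ either a hyperbolic cycle attracts almost all orbits, or $f$ satisfies the Collet--Eckmann condition. The second case has positive measure \cite{Th}. In that case $f$ has an ergodic invariant probability $\mu$ with positive exponent, equivalent to Lebesgue measure on a cycle of intervals which almost every orbit enters \cite{Ke}. One obtains $\widetilde X$ by following the orbit of $X$ backwards from its entrance, using the time reversal of $(f,\mu)$.

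Thus Theorems \ref{thm:1} and \ref{thm:2} apply for almost every $r$ and every bounded $X$ with a density. For the invariance principle in Corollary \ref{cor} see \cite{MN}.
\end{example}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

We first study $Y$ (Section \ref{sec:Y}) and replace the population by a recursion with Gaussian noise, which depends smoothly on the initial state (Section \ref{sec:G}). We then show that the orbit of $X$, viewed backwards from time $\nu$, has good hyperbolic properties (Section \ref{sec:R}). This lets us shadow it both by the Gaussian recursion and by an orbit of $F$ (Section \ref{sec:S}). The shadowing barely changes the law of the initial state, and so provides the couplings (Section \ref{sec:A}).

Let $\mathcal B=[0,A_0]^{d+1}$ contain all points of the orthant within distance one of the range of $F$ or of $\operatorname{supp}X\times\{0\}$. Let $L\ge2$ bound both $m$ and the Lipschitz constant of $F$ on $\mathcal B$. Decrease $\chi$ so that all Lyapunov exponents of $\mu$ exceed it in modulus. A large parameter $M$ is kept fixed until the end. Constants $C$ may depend on $M$ but not on $K$.

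Let $\Omega$ be the space of two-sided orbits $(\omega_j)_{j\in\mathbb Z}$ of $f$ in the support of $\mu$, with shift $\theta$ and the ergodic invariant lift $\widehat\mu$ of $\mu$. Extend $\widetilde X$ to a random $\omega\in\Omega$ with $\omega_0=\widetilde X$ and law absolutely continuous with respect to $\widehat\mu$. We take $Y$ independent of $\omega$ given $X$. By \eqref{a3} the series
$$
\Delta=\sum_{j\ge0}\big(\varphi(f^j(X))-\varphi(\omega_j)\big)
$$
converges exponentially fast, so $n^{-1}\log\Pi_n\to\lambda$ a.s. By \eqref{a1}--\eqref{a3}, almost surely the orbit of $X$ stays in a compact subset of $(0,\infty)^d$ and $Df$ is invertible along it.

\subsection{The auxiliary branching process}\label{sec:Y}

\begin{lemma}\label{lem:llt}
Let $z$ invaders reproduce at a density in $\mathcal B$. The number of their offspring is within $Cz^{-1/3}$, in total variation, of the integer part of a normal variable with the same mean and variance. For the offspring of the residents, at a density in $\mathcal B$ with $\min_ix_i\ge1/(4M)$, the corresponding bound is $CK^{-1/(d+2)}$.
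\end{lemma}

\begin{proof}
Consider the residents. By \eqref{a1}, the third moments are bounded and the characteristic function of the sum is at most $\exp(-K|t|^2/C)$ in modulus on $[-\pi,\pi]^d$. Fourier inversion gives the local limit theorem with uniform error $CK^{-(d+1)/2}$, see \cite[\S22]{BR}. Sum this error over a ball of radius $K^{1/2+1/(2d+4)}$ around the mean, and use Chebyshev's inequality outside it. For the invaders, replace $K$ by $z$ and $d$ by $1$.
\end{proof}

We will also use that moving the mean of a nondegenerate normal law by $t$ standard deviations, or changing its covariance by a relative amount $t$, changes it by $O(t)$ in total variation.

The next lemma is known for stationary environments \cite{AK,DGK}. Ours is only asymptotically stationary, so we give a proof.

\begin{lemma}\label{lem:Y}
If $\lambda\le0$, then $Y$ dies out a.s. If $\lambda>0$, then $\E(W|X)=1$, the event $\{W=0\}$ coincides a.s.\ with the extinction of $Y$, and the law of $W$ given $X$ is absolutely continuous on $(0,\infty)$. Moreover, in this case
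\begin{equation}\label{var}
\E\big((W-Y_n/\Pi_n)^2\,\big|\,X\big)\le C\sum_{j\ge n}\Pi_j^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We condition on $X$. The probability of having no offspring is bounded below, so $Y_n$ tends to $0$ or to $\infty$. If $\lambda\le0$, then $\liminf\Pi_n<\infty$. For $\lambda=0$ this is the recurrence of centered ergodic sums \cite{At}. Fatou's lemma then gives $\liminf Y_n<\infty$, and hence extinction.

Let $\lambda>0$. The $j$-th increment of the martingale $Y_n/\Pi_n$ has variance at most $C/\Pi_j$. This gives \eqref{var} and $\E(W|X)=1$. Since $\log\Pi_j-\lambda j/2\to\infty$, there are infinitely many $k$ such that $\Pi_j/\Pi_k\ge e^{\lambda(j-k)/2}$ for all $j\ge k$. For such $k$, the martingale limit of the progeny of one individual of generation $k$ has mean one and second moment at most $C$. Therefore
$$
\P(W=0\,|\,X,Y_0,\dots,Y_k)\le(1-1/C)^{Y_k},
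$$
and L\'evy's zero-one law shows that $W>0$ a.s.\ on $\{Y_n\to\infty\}$.

To prove absolute continuity, fix $\beta>0$ and consider the event $\beta\le Y_k/\Pi_k\le1/\beta$. With independent standard normal variables $\eta'_j$, define
$$
q_k=\frac{Y_k}{\Pi_k},\qquad q_{j+1}=q_j+\gamma_j\sqrt{q_j}\,\eta'_j,\qquad
\gamma_j=\frac{\sigma(f^j(X),0)}{m(f^j(X),0)\sqrt{\Pi_j}} .
$$
The $\gamma_j$ decay exponentially. Suppose $k$ is large and $|\eta'_j|\le j$ for all $j>k$. For $q_{k+1}\in[\beta/2,2/\beta]$, the sequence then stays in $[\beta/4,4/\beta]$, and
$$
\frac{\partial q_n}{\partial q_{k+1}}=\prod_{k<j<n}\Big(1+\frac{\gamma_j\eta_j'}{2\sqrt{q_j}}\Big)\in[1/2,2].
$$
Thus $q_\infty=\lim q_n$ is a bi-Lipschitz function of $q_{k+1}$, which is normal given $Y_k$. By Lemma \ref{lem:llt}, we can couple step by step so that $Y_j=[\Pi_jq_j]$ for all $j\ge k$, and hence $W=q_\infty$. The coupling fails with probability at most $C\sum_{j\ge k}(\beta\Pi_j)^{-1/3}+o(1)$. Letting $k\to\infty$ shows that $W$ does not charge null subsets of $[2\beta,1/(2\beta)]$.
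\end{proof}

For fixed $n$, the law of large numbers for the resident and the continuity of $p$ show that $(Z_0,\dots,Z_n)$ converges in total variation to $(Y_0,\dots,Y_n)$. With Lemma \ref{lem:Y}, this proves Theorem \ref{thm:1} for $\lambda\le0$.

From now on $\lambda>0$. Put
$$
\kappa=\frac{\min(\lambda,\chi)}{10},\quad b=\frac{\kappa}{2\lambda},\quad c_0=\frac b{4\log L},\quad a=\frac{c_0\lambda}5,\quad n_0=[c_0\log K].
$$
Since $\lambda\le\log L$, we have $b\le1/20$, $a\le b/20$, $L^{n_0}\le K^{b/4}$ and $\lambda n_0\le\frac1{80}\log K$. By Markov's inequality and Lemma \ref{lem:Y}, whp
\begin{equation}\label{early}
\max_{j\le n_0}Y_j\le K^b,\qquad Y_{n_0}=0\ \text{ if }W=0,\qquad
\Big|\log\frac{Y_{n_0}}{W\Pi_{n_0}}\Big|\le K^{-a}\ \text{ if }W>0 .
\end{equation}

\subsection{The Gaussian recursion}\label{sec:G}

Let $\eta_j\in\Real^d$ and $\eta'_j\in\Real$ be standard normal, independent of each other and of $(X,\omega,Y)$. Put $V=(Y_0,\dots,Y_{n_0},\eta,\eta')$. Given an initial point $x'_0$, set $y'_j=0$ for $j<n_0$ and $y'_{n_0}=Y_{n_0}/K$, and define
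\begin{equation}\label{gauss}
\begin{aligned}
x'_{j+1}&=G(x'_j,y'_j)+K^{-1/2}\Sigma(x'_j,y'_j)^{1/2}\eta_j,&& j\ge0,\\
y'_{j+1}&=y'_j\,m(x'_j,y'_j)+K^{-1/2}(y'_j)^{1/2}\sigma(x'_j,y'_j)\eta'_j,&& j\ge n_0 .
\end{aligned}
\end{equation}
The recursion is stopped at the first time $\zeta=j$ at which one of the following holds: $j\ge2\lambda^{-1}\log K$; $(x'_j,y'_j)\notin\mathcal B$; a coordinate of $x'_j$ is below $1/(2M)$; or $j\ge n_0$ and $Ky'_j<K^{3a}$.

\begin{lemma}\label{lem:G}
Let $x'_0=X$. The process $(R,Z)$ can be coupled with $(X,V)$ so that whp, for all $j\le\zeta$,
$$
R_j=[Kx'_j],\qquad Z_j=Y_j\ \text{ if }j\le n_0,\qquad Z_j=[Ky'_j]\ \text{ if }j\ge n_0 .
$$
\end{lemma}

\begin{proof}
Use a maximal coupling at each step. There are $O(\log K)$ steps, so it suffices to bound the probability of a first failure at each step by a negative power of $K$.

Whp all $|\eta_j|$ involved are at most $\log K$. Then for $j\le n_0\wedge\zeta$,
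\begin{equation}\label{close}
|x'_j-f^j(X)|\le CL^jK^{-1/2}\log K\le K^{-1/4}.
\end{equation}
By \eqref{early} we may also assume $Y_j\le K^b$ for $j\le n_0$. For $j<n_0$, the Lipschitz property of $p$ shows that the conditional laws of $Z_{j+1}$ and $Y_{j+1}$ differ by at most $CK^{b-1/4}$. The conditional mean and covariance of $R_{j+1}$ differ from those of $Kx'_{j+1}$ by $O(K^b)$, while the standard deviations are of order $\sqrt K$. So Lemma \ref{lem:llt} applies to the residents.

For $n_0\le j<\zeta$, the means and covariances differ only through rounding, that is, by $O(1)$. Since $Z_j\ge K^{3a}-1$, Lemma \ref{lem:llt} applies to both populations.
\end{proof}

\subsection{Regular initial conditions}\label{sec:R}

Take $x\in\operatorname{supp}X$, a number $u$ and an anchor time $n_*\in\{0,n_0\}$. Define the \emph{reference orbit}, for $j\ge0$, by
$$
x_j=f^j(x),\qquad s_{j+1}=s_j+\varphi(x_j),\qquad s_{n_*}=u .
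$$
Here $s_j$ stands for the logarithm of the invader's density. Put
$$
N=\min\{j:s_j\ge\log\eps\},\qquad w_j=e^{\kappa(N-j)},\qquad \|v\|=\sum_{j=0}^Nw_j|v_j| .
$$
Let $E_0,E_1\subset\Real^d$ be subspaces with $\dim E_0+\dim E_1=d$, to be chosen below. We call $x$ \emph{regular} for $(n_*,u)$ if the following conditions hold.

\begin{enumerate}
\renewcommand{\theenumi}{r\arabic{enumi}}
\item\label{r1} $|\lambda N/\log K-1|\le1/10$, and all coordinates of $x_0,\dots,x_N$ are at least $1/M$.
\item\label{r2} For $j\le N$ we have $|s_j-\log\eps|\ge1/M$ and $e^{s_j}\le M\eps w_j^{-2}$. For $n_0\le j\le N$ we have $Ke^{s_j}\ge K^{4a}$.
\item\label{r3} For every $r=(r_0,\dots,r_{N-1})$, the problem
$$
v_{j+1}-Df(x_j)v_j=r_j\quad(0\le j<N),\qquad v_0\in E_0,\quad v_N\in E_1
$$
has a unique solution $v=\mathcal Gr$, and $\|\mathcal Gr\|\le M\sum_jw_j^{3/2}|r_j|$.
\end{enumerate}

We write $\beta_M$ for any quantity with $\lim_{M\to\infty}\limsup_{K\to\infty}\beta_M=0$.

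\begin{lemma}\label{lem:R}
The subspaces $E_0,E_1$ can be chosen, independently of $K$ and $M$, so that the following holds on $\{W>0\}$ outside an event of probability $\beta_M$. The point $X$ is regular both for $(0,\log(W/K))$ and for $(n_0,\log(Y_{n_0}/K))$, with $N=\nu$ in both cases.
\end{lemma}

\begin{proof}
We condition on $W>0$. By \eqref{early}, the two sequences $s_j$ differ whp by a constant of modulus at most $K^{-a}$. It therefore suffices to treat the first, for which $Ke^{s_j}=W\Pi_j$, with some room to spare in the constants. Condition \eqref{r1} and the last part of \eqref{r2} follow from $\log\Pi_j\sim\lambda j$, $\lambda n_0\sim5a\log K$ and \eqref{a3}.

\medskip\noindent\underline{Step 1}. We show that the orbit is not exceptional at the random time $N$. The invertible map $T(\omega,s)=(\theta\omega,s+\varphi(\omega_0))$ preserves $\mathfrak m=\widehat\mu\times ds$. By Lemma \ref{lem:Y}, the pair $(\omega,U)$ with $U=\log W+\Delta$ has a density with respect to $\mathfrak m$.

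Given $\beta>0$, choose $A$, then $k$, and a set $\mathcal E$ with $\P((\omega,U)\notin\mathcal E)\le\beta$ such that on $\mathcal E$ the density is at most $A$, $|s|\le A$, and $\sum_{j<n}\varphi(\omega_j)>2A$ for all $n\ge k$. Then $\mathcal E\cap T^{-n}\mathcal E=\emptyset$ for $n\ge k$, so no point belongs to more than $k$ of the sets $T^n\mathcal E$. Hence for every measurable $B$,
\begin{equation}\label{visit}
\P\big(T^n(\omega,U)\in B\text{ for some }n\ge0\big)\le\beta+A\sum_n\mathfrak m(T^n\mathcal E\cap B)\le\beta+Ak\,\mathfrak m(B).
\end{equation}

The second coordinate of $T^n(\omega,U)$ is $\log(W\Pi_n)+O(e^{-\chi n})$. Let $t=\log(\eps K)$. Taking $B=\Omega\times[t-3/M,t+3/M]$ shows that $|s_j-\log\eps|\ge2/M$ for all $j$, outside an event of probability $\beta_M$. Next take $B=\Omega'\times[t-1,t+1+\sup_{\mathcal B}|\varphi|]$, with $\widehat\mu(\Omega')$ small. This shows that
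\begin{equation}\label{tight}
\psi(\theta^N\omega)=O_\P(1)\quad\text{for every $\widehat\mu$-a.e.\ finite measurable }\psi .
\end{equation}
Apply \eqref{tight} to $\psi(\omega)=\sup_{n\ge0}\big(n\lambda/2-\sum_{i=1}^n\varphi(\omega_{-i})\big)$. Together with \eqref{a3}, it gives
$$
s_j\le\log\eps-\lambda(N-j)/2+O_\P(1),\qquad\text{uniformly in }j\le N .
$$
Since $2\kappa<\lambda/2$, this completes the proof of \eqref{r2}.

\medskip\noindent\underline{Step 2}. For \eqref{r3} we use two standard results. By the Oseledets--Pesin reduction theorem \cite{BP}, there are measurable invertible matrices $\Gamma(\omega)$ and a finite function $\ell$ such that
$$
\Gamma(\theta\omega)Df(\omega_0)\Gamma(\omega)^{-1}=\operatorname{diag}\big(B^s(\omega),B^u(\omega)\big),\qquad |B^s|,\ |(B^u)^{-1}|\le e^{-\chi},
$$
$$
|\Gamma^{-1}|\le1,\qquad|\Gamma|\le\ell,\qquad\ell\circ\theta^{\pm1}\le e^{\kappa/2}\ell .
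$$
By \eqref{a3}, the invertible matrices $B_j=\Gamma(\theta^{j+1}\omega)Df(x_j)\Gamma(\theta^j\omega)^{-1}$ differ from the corresponding block diagonal ones by $o(1)$ as $j\to\infty$.

Roughness of exponential dichotomies \cite[Chapter 2]{Pa} now gives the following. The initial values of bounded solutions of $v_{j+1}=B_jv_j$ form a subspace $S$ with the dimension of $B^s$. For any complement $S'$, let $Q_j$ be the projection onto $B_{j-1}\cdots B_0S$ along $B_{j-1}\cdots B_0S'$. Then $Q_j$ converges to the projection onto the first block, and for some finite $D$ and all $k\ge j\ge0$,
\begin{equation}\label{dich}
|B_{k-1}\cdots B_jQ_j|+|(B_{k-1}\cdots B_j)^{-1}(I-Q_k)|\le De^{-\chi(k-j)/2}.
\end{equation}

By Fubini's theorem on the Grassmannians, we can fix $E_0$ and $E_1$ so that $\Gamma(\omega)E_0$ is a.s.\ complementary to $S$, and $\Gamma(\omega)E_1$ is $\widehat\mu$-a.e.\ complementary to the second block. Take $S'=\Gamma(\omega)E_0$. The random constant $D$ does not depend on $K$.

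Suppose that $r$ has a single nonzero entry $r_j$, and put $\tilde r=\Gamma(\theta^{j+1}\omega)r_j$. In the coordinates $\tilde v_k=\Gamma(\theta^k\omega)v_k$, the sequence
$$
\tilde v_k=\begin{cases}-(B_j\cdots B_k)^{-1}(I-Q_{j+1})\tilde r,&k\le j,\\ B_{k-1}\cdots B_{j+1}Q_{j+1}\tilde r,&k>j,\end{cases}
$$
solves the equation and satisfies the condition at time $0$. To meet the condition at time $N$, subtract the homogeneous solution whose final value is the projection of $\tilde v_N$ onto $\ker Q_N$ along $\Gamma(\theta^N\omega)E_1$. This projection has norm $O_\P(1)$, by \eqref{tight} and the convergence of $Q_j$. By \eqref{tight} again, $|\tilde r|\le O_\P(1)w_j^{1/2}|r_j|$. Thus \eqref{dich} yields a solution with
$$
|v_k|\le O_\P(1)\,w_j^{1/2}e^{-\chi|k-j|/2}|r_j|,\qquad\text{uniformly in }j,k .
$$
Since $\kappa<\chi/2$, summation over $k$ and linearity give the bound in \eqref{r3}. The problem has $Nd$ equations and $Nd$ unknowns and is always solvable, so the solution is unique.
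\end{proof}

\subsection{Shadowing}\label{sec:S}

We consider two systems, each with its random data frozen.
\begin{itemize}
\item The \emph{deterministic system} is $(x'_j,y'_j)=F^j(x'_0,W/K)$, with $W>0$. Here $n_*=0$ and $u=\log(W/K)$.
\item The \emph{Gaussian system} is \eqref{gauss}, with $Y_{n_0}>0$ and $|\eta_j|,|\eta'_j|\le\log K$ for $j\le2\lambda^{-1}\log K$. Here $n_*=n_0$ and $u=\log(Y_{n_0}/K)$.
\end{itemize}
With $s'_j=\log y'_j$, both take the form
\begin{equation}\label{pert}
\begin{aligned}
x'_{j+1}&=f(x'_j)+g_j(x'_j,s'_j),&&j\ge0,\\
s'_{j+1}&=s'_j+\varphi(x'_j)+h_j(x'_j,s'_j),&&j\ge n_*,\qquad s'_{n_*}=u,
\end{aligned}
\end{equation}
where $g_j$ does not depend on its second argument for $j<n_*$.

Let $x$ be regular. Consider $C^1$ norms on the tube $|x'-x_j|\le1/(2M)$, $|s'-s_j|\le1$. The invader's density contributes $O(e^{s_j})$ to the norms of $g_j$ and $h_j$. By \eqref{r2}, the noise contributes $O(K^{-1/2}\log K)$ to $g_j$ and $O(K^{-2a}\log K)$ to $h_j$. Moreover, \eqref{r1} gives
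\begin{equation}\label{w}
w_0^2\le K^{0.22},\qquad w_0\ge K^{1.8b},\qquad w_{n_0}\ge K^b .
\end{equation}
Since $\eps=K^{-o(1)}$, it follows that for large $K$
\begin{equation}\label{gh}
\|g_j\|_{C^1}\le C\eps w_j^{-2},\qquad \sum_{j<N}\|h_j\|_{C^1}\le C\eps .
\end{equation}

\begin{lemma}\label{lem:S}
For large $K$, in either system, there is a map $\Theta$ on the set of regular points with the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item The trajectory of \eqref{pert} started at $x'_0=\Theta(x)$ satisfies $\|x'-x\|\le C\eps$ and $|s'_j-s_j|\le C\eps$ for $n_*\le j\le N$. In particular, $|\Theta(x)-x|\le K^{-1.8b}$, and $s'_j$ first reaches $\log\eps$ at time $N$.
\item $\Theta$ is injective.
\item Locally, $\Theta$ is the restriction of a $C^1$ map, and $|\det D\Theta-1|\le C\eps$ at regular points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a sequence $v$ with small norm, let $s'_j(v)$ solve the second equation of \eqref{pert} with $x'_j=x_j+v_j$. By \eqref{gh} and induction,
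\begin{equation}\label{sv}
|s'_j(v)-s_j|\le C(\|v\|+\eps),\qquad|\partial s'_j/\partial v_k|\le C .
\end{equation}
The first equation of \eqref{pert} becomes $v_{j+1}-Df(x_j)v_j=\mathcal N_j(v)$, where
$$
\mathcal N_j(v)=f(x_j+v_j)-f(x_j)-Df(x_j)v_j+g_j\big(x_j+v_j,s'_j(v)\big).
$$
With respect to $\|\cdot\|$, the derivative of $\mathcal N_j$ has norm at most $C|v_j|/w_j+C\eps w_j^{-2}$. Therefore
\begin{equation}\label{DN}
\sum_jw_j^{3/2}|\mathcal N_j(0)|\le C\eps,\qquad \sum_jw_j^{3/2}\|D\mathcal N_j(v)\|\le C(\|v\|+\eps).
\end{equation}
By \eqref{r3}, $\mathcal G\mathcal N$ is a $\frac12$-contraction of a ball $\|v\|\le\delta$, where $\delta>0$ does not depend on $K$. Its fixed point $v$ has norm at most $C\eps$. It is the only sequence in this ball that gives a trajectory of \eqref{pert} and satisfies $v_0\in E_0$, $v_N\in E_1$. Put $\Theta(x)=x+v_0$. The claims follow from \eqref{sv}, \eqref{w} and \eqref{r2}.

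(ii) Suppose $\Theta(x)=\Theta(\bar x)$, and let $v,\bar v$ be the corresponding fixed points. The trajectory of \eqref{pert} from this common point determines $N$, so $x$ and $\bar x$ have the same $N$. The sequence $f^j(\bar x)-f^j(x)=v_j-\bar v_j$ has norm at most $2C\eps$ and satisfies both boundary conditions. It thus solves the fixed point problem of part (i) with $g_j=0$. The unique small solution of that problem is zero, so $\bar x=x$.

(iii) By \eqref{r2}, $N$ is constant near a regular point $x$. Let $\Phi(x'_0)=x'_N$ be the solution map of \eqref{pert}, and let $\pi:\Real^d\to\Real^{\dim E_0}$ be linear with kernel $E_1$. The boundary conditions read
\begin{equation}\label{impl}
\Theta(x)-x\in E_0,\qquad\pi\Phi(\Theta(x))=\pi f^N(x).
\end{equation}
Put $J=\det\big(\pi Df^N(x)|_{E_0}\big)$ and $J'=\det\big(\pi D\Phi(\Theta(x))|_{E_0}\big)$. We claim that $J'/J=1+O(\eps)$.

On the space of sequences $z=(z_0,\dots,z_N)$ with $z_0\in E_0$, consider
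$$
\mathcal Lz=\big((z_{j+1}-Df(x_j)z_j)_{j<N},\ \pi z_N\big),\qquad
\mathcal L'z=\mathcal Lz-\big(D\mathcal N(v)z,\ 0\big).
$$
The operator $\mathcal L$ is invertible by \eqref{r3}. Since $\mathcal N_j$ depends only on $v_0,\dots,v_j$, in both operators the first $N$ block rows are unitriangular in $z_1,\dots,z_N$. Eliminating these variables gives $\det\mathcal L=\pm J$ and $\det\mathcal L'=\pm J'$, with the same sign. Hence
$$
J'/J=\det(I-\mathcal K),\qquad\mathcal K=\mathcal G\,D\mathcal N(v).
$$
By \eqref{r3} and \eqref{DN}, $\mathcal K$ is a sum of $Nd$ operators of rank at most one, whose norms add up to at most $C\eps$. Consequently $\|\mathcal K\|\le C\eps$ and $|\operatorname{tr}\mathcal K^k|\le(C\eps)^k$. The claim follows from $\log\det(I-\mathcal K)=-\sum_{k\ge1}\operatorname{tr}\mathcal K^k/k$.

By the implicit function theorem, \eqref{impl} defines a $C^1$ map near $x$. By the uniqueness in (i), it agrees with $\Theta$ at nearby regular points. It preserves every affine subspace parallel to $E_0$, so its Jacobian at $x$ is $J/J'$.
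\end{proof}

We mark objects of the deterministic and Gaussian systems by $\mathrm d$ and $\mathrm g$.

\begin{lemma}\label{lem:C}
Suppose that \eqref{early} and the conclusion of Lemma \ref{lem:R} hold. Then the trajectories started from $\Theta^{\mathrm d}(X)$ and $\Theta^{\mathrm g}(X)$ are within $CK^{-a}$ of each other in the coordinates $(x,y)$, at all times $j\le N$.
\end{lemma}

\begin{proof}
We evaluate both maps $\mathcal N$ at $v=v^{\mathrm d}$. By \eqref{w} and \eqref{r2},
$$
\sum_{j<n_0}\big(|v_j|+e^{s_j}\big)\le CK^{-b}.
$$
With \eqref{early}, this shows that the two values of $s'_{n_0}(v)$ differ by at most $CK^{-a}$. After time $n_0$, the functions $h_j$ of the two systems differ only by noise terms of total size $O(K^{-2a}\log^2K)$. So by \eqref{gh}, the two sequences $s'_j(v)$ stay within $CK^{-a}$ of each other. It follows that
$$
|\mathcal N^{\mathrm g}_j(v)-\mathcal N^{\mathrm d}_j(v)|\le CK^{-1/2}\log K+Cw_j^{-2}\big(K^{-a}+\mathbf 1_{\{j<n_0\}}\big).
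$$
Multiply by $w_j^{3/2}$ and sum over $j$. By \eqref{w}, the result is at most
$$
C\big(K^{-1/4}+K^{-a}+K^{-b/2}\big)\le CK^{-a}.
$$
The contraction property gives $\|v^{\mathrm g}-v^{\mathrm d}\|\le CK^{-a}$. By \eqref{sv}, the same bound holds for the $s$-coordinates at times $n_0\le j\le N$. Before time $n_0$, both $y$-coordinates are at most $CK^{-b}$.
\end{proof}

\subsection{The approximation}\label{sec:A}

Let $X^{\mathrm d}=\Theta^{\mathrm d}(X)$ and $X^{\mathrm g}=\Theta^{\mathrm g}(X)$, where each map is extended by the identity whenever it has not been defined. Note that $\Theta^{\mathrm d}$ depends only on $W$, and $\Theta^{\mathrm g}$ only on $V$.

\begin{lemma}\label{lem:T}
The total variation distances between the laws of $(X^{\mathrm d},W)$ and $(X,W)$, and between those of $(X^{\mathrm g},V)$ and $(X,V)$, are at most $\beta_M$.
\end{lemma}

\begin{proof}
Write $\xi$ for $W$ or $V$, and $\Theta$ for the corresponding map. Partition the orthant into cubes of side $K^{-b}$. Let $\widehat X$ be obtained by resampling $X$ uniformly in its cube. We claim that the laws of $(\widehat X,\xi)$ and $(X,\xi)$ are at distance $o(1)$.

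If $\xi=W$, then by Lemma \ref{lem:Y} the pair has a density with respect to $dx\otimes(\delta_0+dw)$. This density does not depend on $K$, and its averages over the cubes converge to it in $L^1$. If $\xi=V$, the same convergence holds for the density of $X$. In addition, for two values of $X$ in the same cube, the conditional laws of $(Y_0,\dots,Y_{n_0})$ differ by at most
$$
C\sum_{j<n_0}L^j\cdot L^jK^{-b}\le CK^{-b/2}.
$$
Here one factor $L^j$ bounds the mean size of generation $j$, and the other bounds the separation of the two orbits. This proves the claim.

Given $\xi$, the density of $\widehat X$ is constant on each cube. On $\{W=0\}$, respectively $\{Y_{n_0}=0\}$, the map $\Theta$ is the identity. Otherwise, discard the values of $\xi$ for which the noise is too large, the points that are not regular, and the points within $K^{-1.8b}$ of the boundary of their cube. By Lemma \ref{lem:R} and the claim, the discarded set has probability $\beta_M$.

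On what remains, Lemma \ref{lem:S} shows that $\Theta$ is injective, keeps each point in its cube, and has Jacobian $1+O(\eps)$. So the image of this part of the law has mass $1-\beta_M$ and is dominated by $1+O(\eps)$ times the law of $(\widehat X,\xi)$. The laws of $(\Theta(\widehat X),\xi)$ and $(\widehat X,\xi)$ are therefore at distance $\beta_M$. By the claim, we may replace $\widehat X$ by $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The coupling of Lemma \ref{lem:G} is a Markov kernel which assigns a random trajectory to $(X,V)$. Apply this kernel to $(X^{\mathrm g},V)$ instead. By Lemma \ref{lem:T}, after a modification on an event of probability $\beta_M$, the resulting trajectory has exactly the law of $(R,Z)$. Outside an event of probability $\beta_M$, it satisfies the conclusion of Lemma \ref{lem:G} with $x'_0=X^{\mathrm g}$. We discard further events of probability $\beta_M$ below.

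On $\{W=0\}$ we have $Y_{n_0}=0$, so $X^{\mathrm g}=X$, and $\zeta\ge n_0$ by \eqref{close}. Hence $Z\equiv Y$ and $\tau=\nu=\infty$.

On $\{W>0\}$, Lemmas \ref{lem:R} and \ref{lem:S} give $\zeta>N=\nu$. Therefore $|\overline R_j-f^j(X)|\le C\eps$ for $j\le N$. Moreover, $Z_j=Y_j\le K^b$ for $j\le n_0$, and
$$
Z_j=(1+O(\eps))\,W\Pi_j,\qquad n_0\le j\le N .
$$
The margin $1/M$ in \eqref{r2} gives $\tau=N$. Since $Y_j/\Pi_j\to W$, the ratio $Z_j/Y_j$ tends to one uniformly in $j\le N$. It remains to let $M\to\infty$ sufficiently slowly with $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Use the same construction with $\eps=1/\log K$. By Lemma \ref{lem:T}, the probability space can be enlarged to carry a pair $(X^*,W^*)$ with the law of $(X,W)$, which equals $(X^{\mathrm d},W)$ with probability $1-\beta_M$. We prove the theorem for this pair, again letting $M\to\infty$ slowly.

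On $\{W=0\}$, whp the invader dies out together with $Y$, at a time which is bounded in probability. On $\{W>0\}$, Lemma \ref{lem:C} and \eqref{early} show that whp
$$
\max_{n\le N}\big|(\overline R_n,\overline Z_n)-F^n(X^*,W^*/K)\big|\le K^{-a/2}.
$$
Choose $c>0$ with $c(1+2\log L)<a/2$. Whp $N\ge(1/\lambda-c)\log K$. By Chebyshev's inequality, whp the densities stay in $\mathcal B$ and
$$
\big|(\overline R_{n+1},\overline Z_{n+1})-F(\overline R_n,\overline Z_n)\big|\le K^{-1/3},\qquad n\le(1/\lambda+c)\log K .
$$
In the at most $2c\log K$ generations that remain after $N$, the error therefore grows to at most $2K^{-a/2}L^{2c\log K}\le K^{-c}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:1}, we may replace $\tau$ by $\nu$, which is finite exactly when $W>0$. The first two claims follow from $\log\Pi_n\sim\lambda n$. On $\{W>0\}$, the sequence $\log(W\Pi_n)$ differs from $\sum_{j<n}\varphi(f^j(\widetilde X))$ by an a.s.\ bounded amount. The conditional law of $\widetilde X$ is absolutely continuous with respect to $\mu$, and the invariance principle for an ergodic map persists under such a change of measure \cite{Zw}. The usual inversion from partial sums to first passage times gives the last claim.
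\end{proof}

\end{document}
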